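\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\Aut}{\mathrm{Aut}_0}

\title{Existence and nonexistence of special biconformal changes\\ on compact K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A special biconformal change rescales a K\"ahler metric by one function along the complex line of a real-holomorphic gradient, and by another in the orthogonal directions, so that the metric stays K\"ahler and the vector field stays a gradient. Derdzinski found nontrivial changes for several classes of compact K\"ahler surfaces and left open whether they always exist. We give a necessary and sufficient integral criterion which determines all such changes, for every Killing potential on every compact K\"ahler surface. The open question has a negative answer: in each K\"ahler class, a generic metric with the given symmetry has only trivial changes. Nevertheless, the metrics whose changes depend on any prescribed number of essential parameters, finite or infinite, are dense. On Del Pezzo surfaces with holomorphic vector fields, all K\"ahler-Einstein metrics and K\"ahler-Ricci solitons have infinite-dimensional families of changes. For LeBrun's scalar-flat surfaces, existence is decided by zeros of derivatives of Legendre polynomials, and this gives explicit counterexamples.
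\end{abstract}

\section{Introduction}
Let $g$ be a K\"ahler metric on a compact complex surface $M$, and let $\tau$ be a nonconstant Killing potential, which means that $u=Jv$ is a Killing field for $v=\nabla\tau$. In the terminology of Derdzinski \cite{D}, $(g,\tau)$ is a \emph{metric-potential pair}, and a \emph{special biconformal change} of it is a second such pair $(\hat g,\hat\tau)$ on $M$ with
\begin{equation}\label{bcm}
\hat g=fg-\theta\,(d\tau\otimes d\tau+\xi\otimes\xi),\qquad \hat\nabla\hat\tau=\nabla\tau .
\end{equation}
Here $\xi=g(u,\cdot)$, and $f,\theta$ are smooth functions on $M$. The change is \emph{trivial} when $\hat g$ is a constant multiple of $g$.

In any change, $\hat\tau=P(\tau)$ for a function $P$ of one variable. The second derivatives $P''$ that occur form a vector space $\W(g,\tau)$, from which all changes can be recovered (Section~\ref{sb}). Nontrivial changes exist exactly when $\W(g,\tau)\ne\{0\}$.

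The known results provide sufficient conditions for this. LeBrun \cite{L97} found a nontrivial change of every non-Einstein, conformally-Einstein K\"ahler metric on a compact surface, and Ganchev and Mihova \cite{GM} used such changes to flatten metrics of quasi-constant holomorphic sectional curvature. The two main results of \cite{D} give existence for K\"ahler-Einstein metrics, K\"ahler-Ricci solitons and special K\"ahler-Ricci potentials, and for Killing potentials with geodesic gradients; the last case relies on the classification in \cite{D2}. The same paper derives a necessary integral condition \cite[Section~15]{D}, and asks whether every pair on a compact surface has a nontrivial change.

Our first main result, Theorem~\ref{crit}, determines $\W(g,\tau)$ for every pair. Derdzinski's integral condition turns out to be sufficient unless an integral curve of $v$ joins two saddle points of $\tau$. When there is such a curve, the condition can be insufficient, even for a K\"ahler-Einstein metric (Remark~\ref{insuf}), and we supply all the missing obstructions. The theorem of \cite{D} on geodesic gradients follows in a few lines, with its converse and without the classification (Section~\ref{gg}).

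Our second main result, Theorem~\ref{dense}, answers Derdzinski's question. Start from any pair, and consider all metrics in its K\"ahler class for which $u$ is a Killing field. In the $C^\infty$ topology,
\begin{enumerate}
\item[(i)] the metrics with $\dim\W=d$ are dense, for each $d\in\{0,1,2,\dots,\infty\}$;
\item[(ii)] the metrics with no nontrivial change form a residual set.
\end{enumerate}
Thus existence and nonexistence both occur for every surface, K\"ahler class and vector field for which the question makes sense. For canonical metrics we prove that
\begin{enumerate}
\item[(iii)] each K\"ahler-Einstein metric and each K\"ahler-Ricci soliton covered by \cite{D}, as well as the Chen-LeBrun-Weber K\"ahler metric \cite{CLW}, has a Killing potential with $\dim\W=\infty$ (Section~\ref{dp});
\item[(iv)] certain explicit scalar-flat K\"ahler surfaces of LeBrun \cite{L91} have nonconstant Killing potentials, and $\W=\{0\}$ for all of them (Section~\ref{sf}).
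\end{enumerate}
On the two-point and three-point blow-ups of $\CP^2$, the earlier constructions give one line in $\W$ for each potential to which they apply.

Two of our tools are borrowed. The first is the theory of cohomological equations for flows. Separating Taylor series from flat remainders at a hyperbolic zero is a classical method, going back to Sternberg \cite{S}. Related obstructions at saddles of surface flows are studied by Fr\k{a}czek and Kim \cite{FK}, and the Lie derivative along Morse-Smale gradients by Dang and Rivi\`ere \cite{DR}; our gradients need not be Morse-Smale. The second is the description of K\"ahler quotients by a partial Legendre transform, for which see Burns and Guillemin \cite{BG}.

\section{Preliminaries}\label{pr}
Smooth means $C^\infty$, and $M$ is connected. Auxiliary functions may be complex-valued.

Write $w=re^{i\varphi}\in\C$. A function $h$ has \emph{weight} $n\in\mathbb{Z}$ if $h(re^{i\varphi})=e^{in\varphi}h(r)$. Given $\kappa\in\R$, we set $\epsilon(\kappa,n)=1$ if $\kappa-|n|\in\{0,2,4,\dots\}$, that is, if $r^\kappa e^{in\varphi}$ is smooth at $0$. Otherwise $\epsilon(\kappa,n)=0$.

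\begin{lemma}\label{euler}
Let $h$ be smooth and of weight $n$ on $0<r\le1$, and suppose that $(r\partial_r-\kappa)h$ extends smoothly to the disk $r\le1$. Then
\[
h=h_0+c\,r^\kappa e^{in\varphi}(\log r)^{\epsilon(\kappa,n)},
\]
where $c\in\C$ and $h_0$ is smooth on the disk and of weight $n$.
\end{lemma}
\begin{proof}
The Taylor series of $(r\partial_r-\kappa)h$ involves only the monomials $r^le^{in\varphi}$ with $l-|n|\in\{0,2,\dots\}$. Split this function into a Taylor polynomial of degree greater than $\kappa$ and a remainder $E$. The operator $r\partial_r-\kappa$ maps the smooth function $\int_0^1s^{-\kappa-1}E(sw)\,ds$ to $E$, multiplies $r^le^{in\varphi}$ by $l-\kappa$, and maps $r^\kappa e^{in\varphi}\log r$ to $r^\kappa e^{in\varphi}$. Its kernel in weight $n$ is spanned by $r^\kappa e^{in\varphi}$.
\end{proof}

Let $B=\{|z|\le1,\ |w|\le1\}\subset\C^2$ and $B^*=B\smallsetminus\{w=0\}$. For a function $h$ on $B^*$ we put $h_{jk}(w)=\partial_z^j\partial_{\bar z}^kh(0,w)$.

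\begin{lemma}\label{remov}
Let $v$ generate the flow $(e^{at}z,e^{-bt}w)$, where $a,b>0$. Suppose that $h\in C^\infty(B^*)$ satisfies $d_vh+ch=E$, with $c\in\R$ and $E\in C^\infty(B)$. Then $h$ extends smoothly to $B$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $h$ extends smoothly to $B\smallsetminus\{0\}$;
\item[\rm(b)] every $h_{jk}$ extends smoothly across $w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\{w=0\}$ has real codimension two, it is enough to bound all partial derivatives of $h$ on the set $zw\ne0$; they are then Lipschitz. Let $h',E'$ arise from $h,E$ by $\alpha$ differentiations in $z,\bar z$ and $\beta$ in $w,\bar w$. Then $d_vh'+\mu h'=E'$ with $\mu=c+a\alpha-b\beta$. As long as the integral curve stays in $B$, we therefore have
\begin{equation}\label{duh}
h'(z,w)=e^{-\mu T}h'(e^{-aT}z,e^{bT}w)+\int_0^Te^{-\mu t}E'(e^{-at}z,e^{bt}w)\,dt .
\end{equation}

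In case (a), follow the curve to $\partial B$, with $T\ge0$ if $\mu>0$ and $T\le0$ if $\mu<0$. This gives $|h'|\le\max_{\partial B}|h'|+\max_B|E'|/|\mu|$. If $\mu=0$, the first derivatives of $h'$ have exponents $a$ or $-b$. They are bounded by what was just shown, and hence so is $h'$.

In case (b), Borel's lemma lets us subtract a smooth function on $B$ so that all $h_{jk}$ vanish. Then $E'=O(|z|^N)$ on $B$, and $h'=O(|z|^N)$ on the face $|w|=1$, for every $N$. Use (\ref{duh}) with $e^{bT}|w|=1$ and with $N$ such that $aN+\mu>0$.
\end{proof}

\section{Gradient flows of Killing potentials}\label{gf}
Let $(g,\tau)$ be a metric-potential pair on a compact complex surface $M$, with K\"ahler form $\omega$. We write
\[
v=\nabla\tau,\qquad u=Jv,\qquad Q=g(v,v),\qquad Y=\Delta\tau,\qquad \I=[\tau_{\min},\tau_{\max}],
\]
and denote by $\phi_t$ the flow of $v$. The flows of $u$ and $v$ are holomorphic and commute. Unless qualified, \emph{invariant} means invariant under the flow of $u$.

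The closure of that flow in the isometry group is a torus $K$, which fixes each critical point of $\tau$. Cartan's linearization theorem provides \emph{linear coordinates} $(z,w)$ centered at such a point. They are holomorphic, defined on a neighborhood of $B$, and the flows of $u$ and $v$ take the form
\begin{equation}\label{lin}
(e^{iat}z,e^{ia't}w),\qquad (e^{at}z,e^{a't}w),
\end{equation}
where $a,a'$ are the eigenvalues of the Hessian of $\tau$. In particular $\dim K\le2$, and $\tau$ is a Morse-Bott function with even indices. Its level sets are thus connected (cf.\ \cite[Sections~2 and~4]{D}), so that the only local extrema are the minimum set $C_-$ and the maximum set $C_+$. The other critical points are finitely many \emph{saddles}, at which we write $a'=-b$ with $a,b>0$.

Every integral curve of $v$ converges to a critical point in both directions. A nonconstant one with both limits at saddles is a \emph{saddle connection}. Let $M_\pm$ be the set of points that tend to $C_\pm$ as $t\to\pm\infty$. These sets are open, and $M^\circ=M_-\cap M_+$ is dense, as its complement lies in a finite union of points and complex curves.

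Define operators $D$ and $T_t$ on functions by
\[
DG=\operatorname{div}(Gv)=d_vG+YG,\qquad (T_tG)\,\omega^2=\phi_t^*(G\,\omega^2).
\]
Thus $T_tG=(G\circ\phi_t)\exp\int_0^tY\circ\phi_s\,ds$. The $T_t$ form a group with generator $D$, and preserve invariance. In linear coordinates, let $\rho$ be the density of $\omega^2$ with respect to the Euclidean volume, and put $\widetilde G=\rho G$. Along orbit segments in $B$,
\begin{equation}\label{til}
\widetilde{T_tG}=e^{2(a+a')t}\,\widetilde G\circ\phi_t,\qquad \widetilde{DG}=d_v\widetilde G+2(a+a')\widetilde G .
\end{equation}
Consequently, for smooth $G$,
\begin{equation}\label{dec}
\text{$T_tG$ and all its derivatives decay exponentially on $M_\pm$ as $t\to\pm\infty$,}
\end{equation}
and the decay is locally uniform.

\section{Special biconformal changes}\label{sb}
We use the following result of \cite[Section~5]{D}. Smooth functions $f,\theta,\hat\tau$ define a change (\ref{bcm}) if and only if, for some $P\in C^\infty(\I)$ and $H=P'$,
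\begin{equation}\label{red}
\hat\tau=P(\tau),\quad f=H(\tau)+Q\theta,\quad d_u\theta=0,\quad D\theta=-H'(\tau),\quad f>\max(Q\theta,0).
\end{equation}
The inequality can always be arranged by adding a constant to $H$. The space mentioned in the Introduction is therefore
\[
\W(g,\tau)=\{W\in C^\infty(\I,\R): W(\tau)=D\theta\ \text{for some invariant}\ \theta\in C^\infty(M,\R)\}.
\]
By (\ref{dec}), $W$ determines $\theta$: on the dense set $M_-$ one has $\theta=\int_{-\infty}^0T_t[W(\tau)]\,dt$. All changes of $(g,\tau)$ are thus obtained by choosing $W\in\W(g,\tau)$ and then solving $P''=-W$, subject to the inequality in (\ref{red}). The trivial ones correspond to $W=0$.

\section{Saddle points}\label{sp}
A \emph{point functional} $\ell$ at $x\in M$ assigns to a function a fixed finite linear combination of its partial derivatives at $x$, order zero included. We call $\ell$ \emph{convergent} if $t\mapsto\ell(T_tG)$ is integrable over $\R$ for every invariant smooth function $G$ on $M$. By (\ref{dec}), evaluation at a point of $M^\circ$ is convergent. Further examples come from saddles, as follows.

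Fix a saddle $p$, with linear coordinates in which $\phi_t=(e^{at}z,e^{-bt}w)$. Rescale $z$ so that $\tau<\tau(p)$ on the face $|w|=1$ of $B$, and let $x=(0,1)$. The integral curve through $x$ ends at $p$. It begins either in $C_-$ or at a saddle $p_1$; in the latter case $z_1,w_1,a_1,b_1,\rho_1$ denote the corresponding data at $p_1$.

Let $j,k\ge0$ be integers such that $n=a(j-k)/b$ is an integer. Put
\[
\kappa=a(j+k+2)/b-2,\qquad \epsilon=\epsilon(\kappa,n).
\]
Let $S$ be the finite set formed by the positive numbers $b(\kappa-l)$, $l=0,1,2,\dots$, and, if $p_1$ exists, by the negative numbers $a_1(\alpha+2)-b_1(\beta+2)$ with integers $\alpha\ge0$ and $0\le\beta\le j+k$. We define a polynomial $R$ and two point functionals at $x$ by
\begin{equation}\label{ell}
R(\lambda)=\lambda^\epsilon\prod_{\mu\in S}(\lambda-\mu),\qquad \ell_0(G)=\widetilde G_{jk}(1),\qquad \ell^p_{jk}=\ell_0\circ R(D).
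\end{equation}

\begin{lemma}\label{saddle}
The functionals $\ell^p_{jk}$ are convergent. Moreover, let $F\in C^\infty(M)$ be invariant, and let $\theta$ be an invariant smooth solution of $D\theta=F$ on an open set containing $\{\tau<\tau(p)\}\cup B^*$. If $\int_\R\ell^p_{jk}(T_tF)\,dt=0$ for all $j,k$ as above, then $\theta$ extends smoothly from $B^*$ to $B$.
\end{lemma}
\begin{proof}
For invariant $G$, the function $\widetilde G_{jk}$ has weight $n$; it vanishes if $a(j-k)/b$ is not an integer. By (\ref{til}),
\begin{equation}\label{jet}
(\widetilde{DG})_{jk}=-b\,(r\partial_r-\kappa)\widetilde G_{jk},\qquad
\ell^p_{jk}(T_tG)=R(d/dt)\big[e^{b\kappa t}\,\widetilde G_{jk}(e^{-bt})\big]\quad(t\ge0).
\end{equation}

\emph{Behavior as $t\to\infty$.} If $h_0$ is smooth on the disk and has weight $n$, then $e^{b\kappa t}h_0(e^{-bt})$ has a termwise differentiable asymptotic expansion in the functions $e^{b(\kappa-l)t}$, with $l-|n|\in\{0,2,\dots\}$. The operator $R(d/dt)$ annihilates every term with a nonnegative exponent, so that its result decays exponentially. This applies to $h_0=\widetilde G_{jk}$ whenever $G$ is invariant and smooth on $M$.

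\emph{Behavior as $t\to-\infty$.} We claim that $\ell^p_{jk}(T_tG)$ decays exponentially if $G$ is invariant and smooth on $\{\tau<\tau(p)\}$. When the curve begins in $C_-$, this follows as in (\ref{dec}). Otherwise choose $t_0$ such that $x_1=\phi_{t_0}(x)$ lies on the axis $w_1=0$, inside the bidisk at $p_1$. Then $\ell_1=\ell_0\circ T_{t_0}$ is a point functional at $x_1$ of order at most $j+k$, and
\[
\ell^p_{jk}(T_{t_0+t}G)=\ell_1(T_tR(D)G).
\]
Expand $\rho_1G$ at $p_1$ by Taylor's formula. By (\ref{til}), a remainder vanishing to order $N$ contributes $O(e^{(a_1N-C)t})$, with $C$ independent of $N$. This decays for large $N$. The monomials $\mathfrak m=z_1^\alpha\bar z_1^{\alpha'}w_1^\beta\bar w_1^{\beta'}$ that occur are invariant, so $a_1(\alpha-\alpha')=b_1(\beta-\beta')$. Each contributes a multiple of
\[
R(\mu)\,e^{\mu t}\,\ell_1(\mathfrak m/\rho_1),\qquad \mu=a_1(\alpha+\alpha'+2)-b_1(\beta+\beta'+2).
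\]
This vanishes if $\beta+\beta'>j+k$. For the remaining monomials it vanishes if $\mu<0$, or if $\mu=0$ and $\epsilon=1$, and it decays if $\mu>0$.

There remains the case $\mu=\epsilon=0$, in which we show that $\ell_1(\mathfrak m/\rho_1)=0$. Now $a_1(\alpha+1)=b_1(\beta+1)$ and $a_1(\alpha'+1)=b_1(\beta'+1)$. Hence $(\mathfrak m/\rho_1)\,\omega^2$ is a constant multiple of $\zeta\wedge\overline{\zeta'}$, where the holomorphic forms
\[
\zeta=z_1^\alpha w_1^\beta\,dz_1\wedge dw_1,\qquad \zeta'=z_1^{\alpha'}w_1^{\beta'}dz_1\wedge dw_1
\]
are preserved by both flows. Their pullbacks under $\phi_{t_0}$ are holomorphic and invariant near the circle $\{z=0,\ |w|=1\}$. Any term $z^\gamma w^\delta dz\wedge dw$ of their Laurent series has $\gamma\ge0$ and, by invariance, $a(\gamma+1)=b(\delta+1)$. So $\delta\ge0$, and the pullbacks extend holomorphically to a neighborhood of the disk $\{z=0,\ |w|\le1\}$. It follows that $T_{t_0}(\mathfrak m/\rho_1)$ agrees near $x$ with an invariant solution $G_0$ of $DG_0=0$ which is smooth near that disk. By (\ref{jet}), the smooth function $(\widetilde G_0)_{jk}$ is a multiple of $r^\kappa e^{in\varphi}$. As $\epsilon=0$, it vanishes. Thus $\ell_1(\mathfrak m/\rho_1)=\ell_0(G_0)=0$. This proves the claim, and with it the convergence of $\ell^p_{jk}$.

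\emph{Extension of $\theta$.} By (\ref{jet}) and Lemma~\ref{euler}, $\widetilde\theta_{jk}=h_0+c\,r^\kappa e^{in\varphi}(\log r)^\epsilon$. The function $\ell^p_{jk}(T_t\theta)$ has derivative $\ell^p_{jk}(T_tF)$. By the two preceding steps, it tends to $0$ as $t\to-\infty$, while its limit as $t\to\infty$ is
\[
R(d/dt)\,[c(-bt)^\epsilon]=c\,(-b)^\epsilon\prod_{\mu\in S}(-\mu).
\]
The hypothesis therefore gives $c=0$. All $\widetilde\theta_{jk}$ are thus smooth at $w=0$, and Lemma~\ref{remov}(b) applies to $\widetilde\theta$.
\end{proof}

\section{The integral criterion}\label{ic}
For a continuous function $W$ on $\I$, consider the condition
\begin{equation}\label{orb}
\int_{-\infty}^\infty T_t[W(\tau)]\,dt=0\quad\text{at every point of }M^\circ .
\end{equation}
This is the obstruction of \cite[Section~15]{D}, imposed on the integral curves that run from $C_-$ to $C_+$.

\begin{theorem}\label{crit}
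Let $(g,\tau)$ be any metric-potential pair on a compact complex surface. For $W\in C^\infty(\I,\R)$ and $F=W(\tau)$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $W\in\W(g,\tau)$, that is, some special biconformal change has $\hat\tau=P(\tau)$ with $P''=-W$;
\item[\rm(b)] $\int_\R\ell(T_tF)\,dt=0$ for every convergent point functional $\ell$;
\item[\rm(c)] condition {\rm(\ref{orb})} holds, and $\int_\R\ell^p_{jk}(T_tF)\,dt=0$ for the functionals {\rm(\ref{ell})} at each saddle $p$ where a saddle connection begins.
\end{enumerate}
They are equivalent to {\rm(\ref{orb})} alone if there are no saddle connections or, more generally, if $W$ vanishes outside a closed interval $\I_0\subset\I$ such that $\tau^{-1}(\I_0)$ contains no saddle connection.
\end{theorem}
\begin{proof}
If $F=D\theta$ with $\theta$ invariant, and $\ell$ is convergent, then both $\ell(T_t\theta)$ and its derivative $\ell(T_tF)$ are integrable. The derivative then has integral zero. So (a) implies (b), and (b) implies (c) by Lemma~\ref{saddle}.

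Now assume (\ref{orb}). In view of (\ref{dec}), the formulae
\[
\theta_-=\int_{-\infty}^0T_tF\,dt,\qquad \theta_+=-\int_0^\infty T_tF\,dt
\]
define invariant smooth solutions of $D\theta=F$ on $M_-$ and $M_+$. By (\ref{orb}) they have the same restriction $\theta$ to $M^\circ$. Let $\Omega$ be the largest open set to which $\theta$ extends smoothly. It contains $M_-\cup M_+$. It is preserved by the flow of $u$, and also by that of $v$, because $T_t\theta=\theta+\int_0^tT_sF\,ds$. Assertion (a) will follow once $\Omega=M$.

Suppose that (c) holds and $\Omega\ne M$. Let $p$ minimize $\tau$ on the compact set $M\smallsetminus\Omega$. As this set is preserved by $\phi_t$, the point $p$ is critical, and hence is a saddle. The set $\Omega$ contains $\{\tau<\tau(p)\}$. It also contains $B^*$, whose points flow backward to the face $|w|=1$. If a saddle connection begins at $p$, Lemma~\ref{saddle} gives $p\in\Omega$. If none does, the punctured axis $w=0$ lies in $M_+$, so that $B\smallsetminus\{p\}\subset\Omega$, and Lemma~\ref{remov}(a) gives $p\in\Omega$. Either way we have a contradiction.

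Under the assumption of the final clause, $\theta_-$ vanishes where $\tau<\min\I_0$, and $\theta_+$ vanishes where $\tau>\max\I_0$. Thus $M\smallsetminus\Omega\subset\tau^{-1}(\I_0)$. A nonconstant integral curve in $M\smallsetminus\Omega$ would be a saddle connection, so $M\smallsetminus\Omega$ consists of saddles. By Lemma~\ref{remov}(a), it is empty.
\end{proof}

\section{Reduced area forms}\label{ra}
Let $N\subset M$ be a small holomorphic disk, with coordinate $y$, along which $v$ is nonzero and not tangent to $N$. Flowing from $N$ for time $t$ along $v$ and time $\varphi$ along $u$, we obtain a locally biholomorphic map $N\times\C\to M$, with coordinates $(y,t+i\varphi)$ on its domain. Invariant functions pull back to functions of $(y,t)$.

If $Z_0=\int_0^t\tau\,dt$, then $\omega-2i\ddb Z_0$ is a closed $(1,1)$-form with $v$ and $u$ in its kernel. It therefore comes from $N$, where it has a potential. Hence $\omega=2i\ddb Z$ for a real function $Z(y,t)$ with $Z_t=\tau$ and $Z_{tt}=Q>0$. We regard the partial Legendre transform $U=Z-t\tau$ as a function of $(y,\tau)$, and put $m=U_{y\bar y}$. Differentiation gives
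\begin{equation}\label{leg}
U_\tau=-t,\qquad U_{\tau\tau}=-1/Q,\qquad m=Z_{y\bar y}-|Z_{ty}|^2/Z_{tt}.
\end{equation}
So $m(\cdot,\tau)$ is, up to a constant factor, the density of the reduced area form at level $\tau$, and $Qm$ is that of $\omega^2$. It follows that $T_t1$, at the point $y\in N$, equals $(Qm)(y,t)/(Qm)(y,0)$. As $d\tau=Q\,dt$ along integral curves, condition (\ref{orb}) at $y\in N\cap M^\circ$ states that
\begin{equation}\label{aw}
(AW)(y)=\int_\I W(\tau)\,m(y,\tau)\,d\tau
\end{equation}
vanishes. This expression is linear in $U$. The next lemma shows that $U$ can be perturbed freely.

\begin{lemma}\label{pert}
Fix a compact subset of $M$ without critical points of $\tau$. Let $\Psi$ be a real invariant smooth function supported there, and sufficiently small in $C^3$. Then there is a pair $(g_\Psi,\tau_\Psi)$, with the same K\"ahler class, gradient $v$ and critical values as $(g,\tau)$, whose Legendre transform is $U+\Psi$ for every disk $N$. Here $\Psi$ is expressed in the variables $(y,\tau)$ of the original pair. If $\Psi\to0$ in $C^{k+3}$, then $g_\Psi\to g$ in $C^k$.
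\end{lemma}
\begin{proof}
Put $\nu=-d_v\Psi/Q=-\Psi_\tau$ and $\Phi(x)=\phi_{\nu(x)}(x)$. The map $\Phi$ is $C^1$-close to the identity, so it is a diffeomorphism, and it commutes with the flow of $u$. Define an invariant function $\psi$ by
\[
\psi(\Phi(x))=\Psi(x)-\int_0^{\nu(x)}[\tau(\phi_s(x))-\tau(x)]\,ds .
\]
It vanishes near the critical points, and tends to $0$ in $C^{k+2}$ when $\Psi\to0$ in $C^{k+3}$. Let $g_\Psi$ have the K\"ahler form $\omega+2i\ddb\psi$. Then $v$ is the $g_\Psi$-gradient of $\tau_\Psi=\tau+d_v\psi$.

On $N\times\C$, the map $\Phi$ replaces $t$ by $t'=t+\nu=-(U+\Psi)_\tau$. Since $Z_t=\tau$, the definition of $\psi$ reads
\[
(Z+\psi)(y,t')=(U+\Psi)(y,\tau)+t'\tau .
\]
Differentiating with respect to $\tau$, and using $\partial t'/\partial\tau>0$, we get $(Z+\psi)_t(y,t')=\tau$. The displayed equality thus says that $U+\Psi$ is the Legendre transform of $Z+\psi$.
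\end{proof}

\begin{lemma}\label{smooth}
There is a dense open set $M^*\subset M^\circ$, preserved by both flows, with the following property. If $N\subset M^*$, then $AW$ is smooth on $N$ for every continuous $W$. At a given point, each derivative of $AW$ is bounded by $\max|W|$ times a constant independent of $W$.
\end{lemma}
\begin{proof}
At points of $C_-$ we use linear coordinates (\ref{lin}) with $0<a\le a'$ if $C_-$ is a point, and $a>0=a'$ if it is a curve. In the first case, delete from $M^\circ$ the integral curves that leave $C_-$ along the axis $z=0$. Make the analogous deletion at $C_+$, and call the result $M^*$.

For $y$ near a given point of $N$ and $t\ll0$, the point $\phi_t(y)$ has coordinates $(e^{at}z(y),e^{a't}w(y))$, with $z(y)\ne0$. The function $\tau-\tau_{\min}$ is a combination, with smooth coefficients, of quadratic monomials in the coordinates normal to $C_-$. Hence $e^{-2at}(\tau-\tau_{\min})$ and all its $(y,t)$-derivatives are bounded. Also, $e^{-2at}Q$ has a positive lower bound. Arguing likewise at $C_+$, we see that $\tau_y/Q$ and all its derivatives are bounded for $t\in\R$, locally in $y$.

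Let $\mathcal E$ be the space of functions of $(y,t)$ which, with all derivatives, decay exponentially as $|t|\to\infty$, locally uniformly in $y$. By (\ref{dec}), $Qm\in\mathcal E$, and $AW=\int_\R W(\tau)\,Qm\,dt$. For $G\in\mathcal E$ and smooth $W$, integration by parts gives
\[
\partial_y\int_\R W(\tau)\,G\,dt=\int_\R W(\tau)\,\big[G_y-(G\tau_y/Q)_t\big]\,dt,
\]
and the function in brackets again lies in $\mathcal E$. The same holds for $\partial_{\bar y}$. Iteration gives locally uniform bounds for smooth $W$, and uniform approximation extends them to continuous $W$.
\end{proof}

\section{Geodesic gradients}\label{gg}
As in \cite[Sections~10 and~11]{D}, $\tau$ has a \emph{geodesic gradient} if $Q$ is a function of $\tau$, and is a \emph{special K\"ahler-Ricci potential} if $Y$ is one as well. The following consequence of Theorem~\ref{crit} contains the second main result of \cite{D} and its converse.

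\begin{corollary}\label{geod}
Let $\tau$ have a geodesic gradient. If $\tau$ is a special K\"ahler-Ricci potential, then $\W(g,\tau)$ has codimension one in $C^\infty(\I,\R)$. Otherwise it is the $L^2$-orthogonal complement of the affine functions.
\end{corollary}
\begin{proof}
There are no saddles, since the level set of a saddle contains both points with $Q=0$ and points with $Q>0$. By Theorem~\ref{crit} and (\ref{aw}), $\W(g,\tau)$ is the orthogonal complement of all the functions $m(y,\cdot)$. These are affine, as $m_{\tau\tau}=-(1/Q)_{y\bar y}=0$ by (\ref{leg}). Finally, $Y=\partial_t\log(Qm)=dQ/d\tau+Qm_\tau/m$, so they are all proportional precisely when $Y$ is a function of $\tau$.
\end{proof}

\section{Metrics in a given K\"ahler class}\label{kc}
Fix a metric-potential pair $(g_0,\tau_0)$ on a compact complex surface, with its fields $v$ and $u$. Let $\K$ be the set of invariant K\"ahler metrics in the class of $g_0$, with the $C^\infty$ topology. It is open in a closed affine subspace of a Fr\'echet space, and so is completely metrizable.

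Each $g\in\K$ has K\"ahler form $\omega_0+2i\ddb\psi$ with $\psi$ invariant. Then $v$ is the $g$-gradient of $\tau_g=\tau_0+d_v\psi$, cf.\ \cite[Section~3]{D}. The potential $\tau_g$ depends continuously on $g$, while $\I$, the critical values and $M^\circ$ do not depend on $g$.

\begin{theorem}\label{dense}
For every $d\in\{0,1,2,\dots,\infty\}$, the metrics $g\in\K$ with $\dim\W(g,\tau_g)=d$ are dense in $\K$. For $d=0$ they form a residual set. In particular, for generic $g\in\K$, all special biconformal changes of $(g,\tau_g)$ are trivial.
\end{theorem}
\begin{proof}
\emph{The case $d=\infty$.} Let $g\in\K$ and $n\ge3$. Choose a closed interval $\I_0$ of regular values, with an interior point $c$. Let $E$ be the difference between $U$ and its Taylor polynomial of degree $n$ in $\tau$ at $\tau=c$. As $U_{\tau\tau}=-1/Q$, this difference is independent of the choices of $N$ and $Z$. It is an invariant smooth function on $\tau^{-1}(\I_0)$, divisible by $(\tau-c)^{n+1}$.

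Take a smooth function $\beta$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and put $\Psi=-\beta((\tau-c)/\ve)\,E$. Then $\Psi=O(\ve)$ in $C^n$, so $g_\Psi\to g$ in $C^{n-3}$ as $\ve\to0$, by Lemma~\ref{pert}. For $g_\Psi$, every function $m(y,\cdot)$ is a polynomial of degree at most $n$ on $[c-\ve,c+\ve]$. Hence (\ref{orb}) holds for all smooth $W$ supported in this interval and orthogonal to such polynomials. By the final clause of Theorem~\ref{crit}, these $W$ lie in $\W(g_\Psi,\tau_\Psi)$. They form an infinite-dimensional space, and $n$ was arbitrary.

\emph{Reduction of the case $d<\infty$.} Let $V$ be a finite-dimensional space of real smooth functions supported in a closed interval of regular values. Let $\K^V$ be the set of $g\in\K$ for which all $W\in V$ satisfy (\ref{orb}). By Theorem~\ref{crit}, $V\subset\W(g,\tau_g)$ for $g\in\K^V$. We will show that
\begin{equation}\label{res}
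\text{$\K^V$ is closed, and $\W(g,\tau_g)=V$ for all $g$ in a residual subset of $\K^V$.}
\end{equation}
For $V=\{0\}$ this is the assertion about $d=0$. Each metric $g_\Psi$ constructed above lies in $\K^V$ for some $V$ of any prescribed finite dimension. So (\ref{res}) and Baire's theorem give the remaining cases too.

Let $\mathcal B_n$ be the set of real functions $W$ on $\I$ which are $L^2$-orthogonal to $V$, have $\max|W|=1$, and have Lipschitz constant at most $n$. It is compact in $C^0(\I)$. Let $\mathcal F_n$ consist of those $g\in\K^V$ for which some $W\in\mathcal B_n$ satisfies (\ref{orb}). If $g\in\K^V$ and $\W(g,\tau_g)\ne V$, then $g$ lies in some $\mathcal F_n$.

In terms of the operators $T_t$ of the fixed metric $g_0$, condition (\ref{orb}) for $g$ reads
\[
\int_\R T_t\big[W(\tau_g)\,\omega^2/\omega_0^2\big]\,dt=0 .
\]
At each point of $M^\circ$ the left-hand side is continuous in $(g,W)\in\K\times C^0(\I)$, because $T_t1$ is integrable. Thus $\K^V$ and $\mathcal F_n$ are closed. It remains to approximate any $g\in\K^V$ by elements of $\K^V\smallsetminus\mathcal F_n$.

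\emph{The perturbation.} No $W\in\mathcal B_n$ belongs to $V$, so each has nonzero $L^2$ product with some test function on the interior of $\I$ that is orthogonal to $V$. By compactness there are finitely many such test functions $\beta_1,\dots,\beta_s$, with no element of $\mathcal B_n$ orthogonal to all of them.

Fix an interior point $c$ of $\I$, and let $L=M^*\cap\tau^{-1}(c)$. The integral curves of $v$, parametrized by $\tau$, identify $M^*$ with $L\times(\tau_{\min},\tau_{\max})$. We extend functions from $L$ to $M^*$ accordingly. As $\dim L=3>\dim K$, averaging produces a real invariant function $\varrho$ on $L$ with $d\varrho\ne0$ at some point $x$. Choose a disk $N\subset M^*$ through $x$, and an arc in $N$ through $x$ parametrized by $\varrho$. By Lemma~\ref{smooth}, there are constants $C_k\ge1$ such that the $k$th derivative of $AW$ along the arc, at $x$, is bounded by $C_k\max|W|$.

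Consider compactly supported real invariant functions $\chi$ on $L$ which equal $h(\varrho)$ near $x$, for a smooth function $h$. Along the arc,
\[
\chi_{y\bar y}=|\varrho_y|^2h''+\varrho_{y\bar y}h',\qquad \varrho_y\ne0 .
\]
Solving this linear equation for $h$ and using Borel's lemma, we can prescribe the Taylor series of $\chi_{y\bar y}$ along the arc. Choose $\chi_1,\dots,\chi_s$ so that the $k$th derivative of $(\chi_i)_{y\bar y}$ at $x$ equals $kC_k$ if $k\equiv i\pmod s$, and is zero otherwise. Then no nontrivial linear combination of the $(\chi_i)_{y\bar y}$ has the form $AW$ with $W$ continuous.

Apply Lemma~\ref{pert} to $\Psi=\delta\sum_i\chi_i\,\beta_i(\tau)$, with $\delta\ne0$ small. On every disk in $M^\circ$, the function (\ref{aw}) for $g_\Psi$ is
\[
AW+\delta\sum_i(\chi_i)_{y\bar y}\int_\I W\beta_i\,d\tau .
\]
It vanishes for $W\in V$, so $g_\Psi\in\K^V$. If it vanishes on $N$ for a continuous $W$, then all the integrals $\int_\I W\beta_i\,d\tau$ are zero, and $W\notin\mathcal B_n$. Thus $g_\Psi\notin\mathcal F_n$. As $g_\Psi\to g$ when $\delta\to0$, this proves (\ref{res}).
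\end{proof}

\section{Del Pezzo surfaces}\label{dp}
Let $M$ be the blow-up of $\CP^2\supset\C^2$ at the two points at infinity of the coordinate axes, and possibly also at the origin. The involution $\sigma_0(z_1,z_2)=(z_2,z_1)$ acts on $M$. We count K\"ahler-Einstein metrics among K\"ahler-Ricci solitons.

\begin{theorem}\label{delp}
Let $g$ be a K\"ahler-Ricci soliton on $M$, or an extremal K\"ahler metric whose K\"ahler class is preserved by $\sigma_0$. Then there are a Killing potential $\tau$ and a number $\ve$, with $0<\ve<\tau_{\max}=-\tau_{\min}$, such that $\W(g,\tau)$ contains every odd smooth function supported in $[-\ve,\ve]$.
\end{theorem}
\begin{proof}
The identity component $\Aut$ of the automorphism group consists of the maps $(\alpha_1z_1+\beta_1,\alpha_2z_2+\beta_2)$, with $\beta_1=\beta_2=0$ if the origin is blown up. The standard torus $T^2$ is a maximal compact subgroup. Extremal metrics in a given class are unique modulo $\Aut$ \cite{BB}, and so are solitons \cite{TZ}. The former are invariant under a maximal compact subgroup of $\Aut$ \cite{C}, while a $T^2$-invariant soliton exists by \cite{WZ}. We may therefore assume that $g$ is $T^2$-invariant.

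By uniqueness again, some $\sigma\in\sigma_0\Aut$ is an isometry. The isometries in $\Aut\cup\sigma_0\Aut$ form a compact group of affine maps of $\C^2$. This group has a fixed point, which must be $0$, as it contains $T^2$. Composing $\sigma$ with an element of $T^2$, we get $\sigma(z_1,z_2)=(\alpha z_2,\beta z_1)$ with $\alpha,\beta>0$. Since $\sigma^2=\alpha\beta\,\mathrm{Id}$, compactness forces $\alpha\beta=1$.

Let $v$ generate the flow $(e^tz_1,e^{-t}z_2)$. As $Jv$ is a Killing field and $M$ is simply connected, $v=\nabla\tau$ for a function $\tau$ of mean zero. The isometry $\sigma$ reverses $v$, so $\tau\circ\sigma=-\tau$. For odd $W$, the integral $G$ in (\ref{orb}) thus satisfies $G\circ\sigma=-G$. It is also invariant, and $T_tG=G$, so it has constant sign along each joint orbit of the two flows in $M^\circ$. But the joint orbits $z_1z_2=\mathrm{const}\ne0$ are preserved by $\sigma$ and fill a dense set. Hence $G=0$.

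Choose $\ve$ so that $[-\ve,\ve]$ contains no nonzero critical value. Its preimage contains no saddle connection, and the final clause of Theorem~\ref{crit} applies.
\end{proof}

The other Del Pezzo surfaces with nonzero holomorphic vector fields are $\CP^2$, $\CP^1\times\CP^1$ and the one-point blow-up of $\CP^2$. Their solitons are the symmetric Einstein metrics and the $\mathrm{U}(2)$-invariant Koiso-Cao metric. These have special K\"ahler-Ricci potentials, for which $\dim\W=\infty$ by \cite[Section~10]{D} or Corollary~\ref{geod}. Therefore \emph{every K\"ahler-Einstein metric or K\"ahler-Ricci soliton on a Del Pezzo surface with a nonzero holomorphic vector field has a Killing potential with an infinite-dimensional family of special biconformal changes.}

Theorem~\ref{delp} also applies to the extremal K\"ahler metric of Chen, LeBrun and Weber, which is constructed in a $\sigma_0$-invariant class \cite{CLW}. On the two-point blow-up our potential differs from the soliton potential and the scalar curvature used in \cite{D,L97}, since those are $\sigma$-invariant.

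\begin{remark}\label{insuf}
Condition (\ref{orb}) alone does not imply $W\in\W(g,\tau)$. Take the K\"ahler-Einstein metric on the three-point blow-up, with $\tau$ as above. The proof shows that all odd $W$ satisfy (\ref{orb}). The origin $p$ of the coordinates $z=z_1/z_2$, $w=z_2$ is a saddle with $a=2$, $b=1$. A saddle connection runs from $p$ to $\sigma(p)$, so $\tau(p)<0$, and there is an odd $W$ with a simple zero at $\tau(p)$. The coefficient of $|w|^2$ in the Taylor series of $\rho W(\tau)$ at $p$ is then nonzero. In $\widetilde{D\theta}=d_v\widetilde\theta+2\widetilde\theta$ this coefficient vanishes for every smooth $\theta$.
\end{remark}

\section{Scalar-flat K\"ahler surfaces}\label{sf}
We recall a construction of LeBrun \cite{L91}; see also \cite[Section~3.2]{LS}. Let $(\Sigma,h)$ be a closed oriented surface of curvature $-1$. Give $X=\Sigma\times(-1,1)$, with points $(y,\tau)$, the hyperbolic metric $(1-\tau^2)^{-1}h+(1-\tau^2)^{-2}d\tau^2$. Choose points $q_i=(y_i,\tau_i)$, $i=1,\dots,r$, where $r\ge2$, the $y_i$ are distinct, and $\sum_i(1+\tau_i)/2$ is an integer. Let $V$ be $1$ plus the sum of the Green's functions of these points, so that
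\begin{equation}\label{green}
V_{\tau\tau}+\frac{\Delta_hV}{1-\tau^2}=-2\pi\sum_i\delta_{y_i}\otimes\delta_{\tau_i},\qquad V\to1\ \text{ as }\ \tau\to\pm1 .
\end{equation}
There is a circle bundle over $X\smallsetminus\{q_1,\dots,q_r\}$ with a connection form $\eta$ of curvature $*dV$. Adding two copies of $\Sigma$ and the points $q_i$ to its total space yields a compact complex surface $M$, on which
\begin{equation}\label{leb}
g=Vh+\frac{V}{1-\tau^2}\,d\tau^2+\frac{1-\tau^2}{V}\,\eta^2
\end{equation}
is a smooth scalar-flat K\"ahler metric with Killing potential $\tau$. The projection $M\to\Sigma$ is holomorphic, and exhibits $M$ as a ruled surface blown up at one point over each $y_i$.

Let $L_n$ denote the Legendre polynomials. Any $H\in C^\infty([-1,1],\R)$ has an expansion $H=\sum_{n\ge0}c_nL_n$ with rapidly decreasing coefficients, which may be differentiated termwise.

\begin{theorem}\label{sfk}
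For the metric {\rm(\ref{leb})}, one has $H'\in\W(g,\tau)$ if and only if
\[
H(1)=H(-1)\qquad\text{and}\qquad c_nL_n'(\tau_i)=0\quad\text{for all $n$ and $i$.}
\]
\end{theorem}
\begin{proof}
The integral curves of $v$ project into the segments $y=\mathrm{const}$, and the saddles are the $q_i$. As the $y_i$ are distinct, there are no saddle connections. From (\ref{leb}) we get $Q=(1-\tau^2)/V$ and $Y=V^{-1}(QV)_\tau=-2\tau/V$. Along an integral curve, $T_t1=\exp\int(Y/Q)\,d\tau$ is therefore a constant multiple of $1-\tau^2$, and $T_t1\,dt$ is a constant multiple of $V\,d\tau$. By Theorem~\ref{crit}, $H'\in\W(g,\tau)$ if and only if the integrable function
\[
G(y)=\int_{-1}^1H'(\tau)V(y,\tau)\,d\tau
\]
vanishes on $\Sigma\smallsetminus\{y_1,\dots,y_r\}$, where it is continuous.

Let $e_0,e_1,\dots$ be a real orthonormal basis of eigenfunctions, with $\Delta_he_j=-\lambda_j^2e_j$, $\lambda_j\ge0$ and $e_0$ constant. Put $V_j(\tau)=\int_\Sigma(V-1)e_j$. By (\ref{green}),
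\[
V_j''-\frac{\lambda_j^2V_j}{1-\tau^2}=-2\pi\sum_ie_j(y_i)\,\delta_{\tau_i},\qquad V_j(\pm1)=0 .
\]
In particular $V_j'$ grows at most logarithmically at $\pm1$. For $n\ge1$, the polynomial $p_n=(1-\tau^2)L_n'$ satisfies $p_n''=-n(n+1)L_n'$. Multiply the equation by $p_n$ and integrate by parts twice. The boundary terms vanish, and
\[
[\lambda_j^2+n(n+1)]\int_{-1}^1L_n'V_j\,d\tau=2\pi\sum_ie_j(y_i)\,p_n(\tau_i).
\]
Summing over $n$ gives
\begin{equation}\label{four}
\int_\Sigma Ge_j=[H(1)-H(-1)]\int_\Sigma e_j+2\pi\sum_ie_j(y_i)F_i(\lambda_j),\qquad
F_i(\lambda)=\sum_{n\ge1}\frac{c_np_n(\tau_i)}{\lambda^2+n(n+1)} .
\end{equation}
The stated conditions thus imply $G=0$.

Conversely, let $G=0$. The $F_i$ are meromorphic on $\C$. They are bounded for $\operatorname{Re}\lambda>1$, where each denominator has modulus at least $(\operatorname{Re}\lambda)^2$. By (\ref{four}), $\sum_ie_j(y_i)F_i(\lambda_j)=0$ for all $j\ge1$. Lemma~\ref{uniq} in the Appendix shows that every $F_i$ vanishes identically. Taking residues, we get $c_np_n(\tau_i)=0$. Then (\ref{four}) with $j=0$ gives $H(1)=H(-1)$.
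\end{proof}

\begin{corollary}
Let $r=2$ and $\tau_1=-\tau_2=s$. The values of $s$ for which $(g,\tau)$ has a nontrivial special biconformal change form a countable dense subset of $(-1,1)$. For $s=1/2$, the scalar-flat metric $g$ has no nontrivial change, whichever nonconstant Killing potential is used.
\end{corollary}
\begin{proof}
By Theorem~\ref{sfk}, a nontrivial change requires $L_n'(s)=0$ for some $n\ge1$. If this holds with $n$ even, we may take $H=L_n$. Such values of $s$ are dense, since the zeros of $L_n'$ interlace those of $L_n$.

Next, $\sum_{n\ge0}L_{n+1}'(1/2)\,x^n=[1+x(x-1)]^{-3/2}$. So $L'_{n+1}(1/2)$ is an integer combination of the numbers
\[
\binom{-3/2}{k}=\frac{(-1)^k(2k+1)!!}{2^kk!},\qquad 0\le k\le n,
\]
in which the last one has coefficient $\pm1$. Hence $2^nn!\,L_{n+1}'(1/2)$ is an odd integer, and $\W(g,\tau)=\{0\}$ for $s=1/2$.

Finally, a holomorphic Killing field on $M$ projects to a holomorphic vector field on $\Sigma$, which must vanish. Its flow therefore fixes the node of the fibre over $y_1$, and preserves the Hessian of the projection there, a nondegenerate complex quadratic form. The unitary maps preserving such a form constitute a group of dimension at most one. As a Killing field is determined by its $1$-jet at a point, all Killing potentials are affine functions of $\tau$. Replacing $\tau$ by a nonconstant one does not alter the set of metrics $\hat g$ in (\ref{bcm}).
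\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section*{Appendix: A uniqueness lemma}
Let $e_j,\lambda_j$ and the distinct points $y_1,\dots,y_r\in\Sigma$ be as in Section~\ref{sf}. We use H\"ormander's estimate of the spectral function, on and off the diagonal \cite{H}:
\begin{equation}\label{weyl}
\sum_{\lambda_j\le\Lambda}e_j(y_i)\,e_j(y_k)=\delta_{ik}\,\frac{\Lambda^2}{4\pi}+O(\Lambda)\qquad\text{as }\Lambda\to\infty .
\end{equation}

\begin{lemma}\label{uniq}
Let $F=(F_1,\dots,F_r)$ be bounded and holomorphic for $\operatorname{Re}\lambda>1$, and real for real $\lambda$. If $\sum_ie_j(y_i)F_i(\lambda_j)=0$ whenever $\lambda_j>1$, then $F=0$.
\end{lemma}
\begin{proof}
Put $\mathbf e_j=(e_j(y_1),\dots,e_j(y_r))\in\R^r$. By (\ref{weyl}), for $\Lambda\ge C>1$ the sum of the matrices $\mathbf e_j\mathbf e_j^{\mathsf T}$ over $\lambda_j\in(\Lambda,\Lambda+C]$ equals
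\[
\frac{2C\Lambda+C^2}{4\pi}\,\mathrm{Id}+O(\Lambda),
\]
with an error constant independent of $C$. Fix $C$ so large that, for all $\Lambda\ge C$, this matrix is positive definite and its least eigenvalue is at least $1/(2r)$ times its trace. Let $\delta=(2r)^{-1/2}$. For every unit vector $\mathbf n$ there is then some $\lambda_j\in(\Lambda,\Lambda+C]$ with $|\langle\mathbf n,\mathbf e_j\rangle|\ge\delta|\mathbf e_j|>0$. If $F$ has no zero in $[\Lambda,\Lambda+C]$, apply this to $\mathbf n=F(\Lambda)/|F(\Lambda)|$. As $F(\lambda_j)\perp\mathbf e_j$, the map $F/|F|$ takes two values at distance at least $\delta$ on that interval.

Suppose that $F$ is not identically zero. The real linear functionals $l$ with $l\circ F\not\equiv0$ are then dense. So any two unit vectors at distance at least $\delta$ are given strictly opposite signs by such a functional. By compactness, finitely many of them, $l_1,\dots,l_s$, serve for all these pairs of vectors. The product $\prod_kl_k\circ F$ is a nonzero bounded holomorphic function on the half-plane. By the intermediate value theorem it has a zero in each interval $[\Lambda,\Lambda+C]$ with $\Lambda\ge C$. The reciprocals of these zeros have a divergent sum, which contradicts the Blaschke condition.
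\end{proof}

\end{document}
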